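\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\K}{\mathfrak K}
\newcommand{\s}{\mathfrak s}
\newcommand{\ep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

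\begin{document}

\title{On a transformed rough heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic PDEs; fractional sheet; Doss--Sussmann transformation; renormalization.}
\subjclass[2020]{60H15, 60H17, 60G22}

\begin{abstract}
We give a short proof of Deya's theorem on the non-linear heat equation driven by a
fractional sheet with $2H_1+H_2>\frac53$. It covers the almost sure convergence of the
renormalized approximations, the asymptotics of the counterterm and the identification
of the It\^o solution.

A Doss--Sussmann change of unknown, built on the solution of the linear equation,
leaves only Young products and one renormalized Gaussian square. These are estimated in
the supremum norm with the heat semigroup. No regularity structure, paraproduct or
wavelet is needed.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}

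A scalar differential equation $\dot u=F(u)\dot z$ can be solved for any continuous
signal $z$, by composing the flow of $F$ with $z$. This observation of Doss \cite{doss}
and Sussmann \cite{sussmann} is the reason why rough paths are not needed for a single
signal. We show that it has a similar effect on the equation
\begin{equation}\label{spde}
\cL Y=F(x,Y)\,\partial_t\partial_xX,\qquad Y(0,\cdot)=\Psi,\qquad
\cL=\partial_t-\partial_x^2,\qquad t\ge0,\ x\in\R,
\end{equation}
where $X$ is a fractional sheet with Hurst index $(H_1,H_2)\in(0,1)^2$.

Deya \cite{deya} solved \eqref{spde} for $2H_1+H_2>\frac53$ within Hairer's theory of
regularity structures \cite{hairer}. His proof uses the reconstruction theorem,
multi-level Schauder estimates and a wavelet construction of the model. The It\^o
solution is then identified through Malliavin calculus and the work of Hairer and
Pardoux \cite{hp}. Rougher noises are considered in \cite{deya2,hp}.

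Singular products such as the one in \eqref{spde} can also be handled by paracontrolled
calculus \cite{gip}, by the method of Otto and Weber \cite{ow}, or by flow equations
\cite{duch}. Each of these rests on its own calculus of expansions, and the recent
global results \cite{es,szz} on the generalized Anderson model are set in such
frameworks. More direct arguments are known when $F$ is linear: the exponential
transformation of Hairer and Labb\'e \cite{hl} for spatial white noise on the plane,
and Feynman--Kac formulas for fractional noise \cite{deya3}.

Our proof has three steps. Write $\xi$ for a regularized version of the noise.

\smallskip
$(1)$ Let $Z$ solve $(\cL+1)Z=\xi$ with $Z(0,\cdot)=0$, and let $\Phi$ be the flow of
$F(x,\cdot)$. We write the solution as $\Phi(x,Z,v)$. The noise disappears from the
equation for $v$, and the counterterm appears there only through $(\partial_xZ)^2-C$.

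\smallskip
$(2)$ If $Z$ has parabolic regularity $\beta<1$, then $v$ has regularity $2\beta$. In
the two worst products of the new equation, the regularities of the factors add up to
$3\beta-2$. They are therefore Young products when $\beta>\frac23$, which is exactly
the condition $2H_1+H_2>\frac53$.

\smallskip
$(3)$ The renormalized square converges, by one Fourier computation. When
$H_1=\frac12$, the same change of unknown can be made with It\^o's formula, and this
identifies the limit.

\smallskip
The ingredients have clear precedents. For $F(x,y)=y$, step $(1)$ is the transformation
$Y=e^Zv$ of \cite{hl}, which is the closest earlier argument. For constant $F$ it is
the decomposition of Da Prato and Debussche \cite{dpd}. Flow transformations are well
known for SPDEs whose noise is rough in time only \cite{bm,cfo}. The product estimate
in step $(2)$ is an instance of the semigroup sewing argument of \cite{glt,gt,dgt}. We
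are not aware of an earlier proof of Deya's theorem that combines these ideas.

\smallskip
We use the same approximation as \cite{deya}. Let $\widehat W$ be the Fourier transform
of a white noise on $\R^2$. For a set $D\subset\R^2$ symmetric about the origin, put
\[
X^D(t,x)=c_{H_1,H_2}\int_D\widehat W(d\tau,d\eta)\,
\frac{e^{it\tau}-1}{|\tau|^{H_1+\frac12}}\,\frac{e^{ix\eta}-1}{|\eta|^{H_2+\frac12}},
\]
where $c_{H_1,H_2}>0$ is such that $X=X^{\R^2}$ is the fractional sheet. Let
\[
D_n=[-4^n,4^n]\times[-2^n,2^n],\qquad \xi^n=\partial_t\partial_xX^{D_n}.
\]
Throughout, $F:\R^2\to\R$ is smooth, has bounded derivatives of all orders, and
satisfies $F(x,\cdot)=0$ for $x$ outside a compact interval $\K$. In particular $F$ is
bounded. Given $c_n\in\R$ and $\Psi^n\in L^\infty(\R)$, let $Y^n$ be the mild solution,
bounded on bounded time intervals, of
\begin{equation}\label{approx}
\cL Y^n=F(x,Y^n)\,\xi^n-c_n\,(F\,\partial_2F)(x,Y^n),\qquad Y^n(0,\cdot)=\Psi^n .
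\end{equation}
It exists and is unique, because the right-hand side is globally Lipschitz in $Y^n$.

\begin{theorem}[Deya \cite{deya}]\label{main}
Let $(\Psi^n)$ be a deterministic sequence converging to $\Psi$ in $L^\infty(\R)$.

\smallskip\noindent
$(i)$ Let $2H_1+H_2>2$ and $c_n=0$. Almost surely, there is $T>0$ such that $Y^n$
converges to a limit $Y$ in $L^\infty([0,T]\times\R)$, and also in
$\cC^\gamma_\s([s,T]\times\R)$ for all $s\in(0,T)$ and $\gamma\in(0,1)$.

\smallskip\noindent
$(ii)$ Let $\frac53<2H_1+H_2\le2$. There are deterministic constants $C^n>0$ satisfying,
for some $c=c(H_1,H_2)>0$,
\begin{equation}\label{asymp}
C^n\sim\begin{cases}
c\,2^{2n(2-2H_1-H_2)}&\text{if }2H_1+H_2<2,\\
c\,n&\text{if }2H_1+H_2=2,
\end{cases}
\end{equation}
such that, with $c_n=C^n$, the conclusion of $(i)$ holds for all
$\gamma\in(0,2H_1+H_2-1)$. If $H_1=\frac12$ and $H_2>\frac23$, then $Y$ almost surely
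coincides on $[0,T]\times\R$ with the It\^o solution of \eqref{spde}.
\end{theorem}

Section \ref{sec:det} contains the deterministic steps $(1)$ and $(2)$. Section
\ref{sec:driver} gives the Gaussian estimates and proves the convergence in $(ii)$. The
It\^o solution is identified in Section \ref{sec:ito}, and point $(i)$ is deduced in
Section \ref{sec:young}.

\subsection{Scope and further work}

The argument uses that a single vector field multiplies the noise. It does not apply as
it stands to several noises with non-commuting coefficients, for which the general
theories above remain necessary. For $2H_1+H_2\le\frac53$ the change of unknown is still
valid, but the new products are no longer of Young type. We do not know whether further
explicit transformations can reach that range.

\subsection{H\"older spaces and classical tools}\label{sec:spaces}

We write $\partial=\partial_x$, $h_t=h(t,\cdot)$ and $\jp x=1+|x|$, and $\|\cdot\|$
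denotes the supremum norm on $\R$. The heat semigroup is $P_t$, its kernel is $G_t$, and
\[
I_{s,t}f=\int_s^tP_{t-r}f_r\,dr,\qquad\text{so that}\qquad
I_{s,t}f=P_{t-r}I_{s,r}f+I_{r,t}f\quad(s\le r\le t).
\]
For $\gamma\in(0,1]$, let $[h]_{\gamma;Q}$ be the $\gamma$-H\"older seminorm on
$Q\subset\R^2$ for the parabolic distance $|t-s|^{1/2}+|x-y|$. The space
$\cC^\gamma_\s(Q)$ is normed by $\sup_Q|h|+[h]_{\gamma;Q}$.

Fix $T\in(0,1]$ and put $Q_t=[t/2,t]\times\R$. Since $\Psi$ is only bounded, we weight
the norms near $t=0$. For $\kappa\in\R$, let
\[
|h|_{\gamma,\kappa}=\sup_{0<t\le T}t^{-\kappa/2}
\Big(\sup_{Q_t}|h|+t^{\gamma/2}[h]_{\gamma;Q_t}\Big).
\]
Directly from the definition,
\begin{equation}\label{algebra}
|h\bar h|_{\gamma,\kappa+\bar\kappa}\le|h|_{\gamma,\kappa}|\bar h|_{\gamma,\bar\kappa},
\qquad
|h|_{\gamma',\kappa'}\lesssim|h|_{\gamma,\kappa}\quad(\gamma'\le\gamma,\ \kappa'\le\kappa).
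\end{equation}
Rough forcing terms are measured after integration. For $\theta\in(0,2]$ and $f$
continuous, with polynomial growth in $x$ uniformly in $t$, let
\[
N_\theta(f)=\sup_{0\le s<t\le T}\ \sup_{x\in\R}\
\frac{|I_{s,t}f(x)|}{\jp x\,(t-s)^{\theta/2}} .
\]
This plays the role of a norm of regularity $\theta-2$. Implicit constants never depend
on $T$.

Besides basic It\^o calculus and Wiener integrals, we use three textbook facts.

\smallskip\noindent
(A) \cite[Chapter 1]{friedman} Let $f$ be bounded and continuous on $[a,b]\times\R$,
and uniformly H\"older in $x$. Then $w_t=I_{a,t}f$ has bounded continuous derivatives
$\partial_tw$, $\partial w$, $\partial^2w$, and $\cL w=f$.

\smallskip\noindent
(B) \cite[Chapter 5]{janson} On the sum of the Wiener chaoses of order at most two, the
$L^q(\Omega)$ norms, $2\le q<\infty$, are equivalent.

\smallskip\noindent
(C) (Kolmogorov's criterion, \cite[Section 1.4]{kunita}) Let $\zeta$ be a centered
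Gaussian field on a compact rectangle $Q$, with
$\|\zeta(t,x)-\zeta(s,y)\|_{L^2(\Omega)}\le A(|t-s|^{1/2}+|x-y|)^\lambda$ for some
$\lambda\le1$. Then $\zeta$ has a version such that
$\|[\zeta]_{\gamma;Q}\|_{L^q(\Omega)}\lesssim A$ for all $\gamma<\lambda$ and $q<\infty$.

\section{Transformed equation}\label{sec:det}

This section is deterministic. We fix
\[
\boxed{\beta\in(\tfrac23,1)}\ .
\]

\subsection{Setting}

Define the smooth function $\Phi(x,z,y)$ on $\R^3$ by
\[
\Phi_z=F(x,\Phi),\qquad\Phi(x,0,y)=y,
\]
where subscripts on $\Phi$ denote partial derivatives. Then
\[
\Phi_{zz}=(F\,\partial_2F)(x,\Phi),\qquad
\Phi_y=\exp\int_0^z\partial_2F(x,\Phi(x,z',y))\,dz'>0,
\]
and $\Phi(x,z,y)=y$ for $x\notin\K$.

Suppose that $(\cL+1)Z=\xi$ and $u=\Phi(x,Z,v)$, with $Z$ and $v$ of class $C^1$ in $t$
and $C^2$ in $x$. The chain rule gives
\begin{equation}\label{chain}
\begin{split}
\cL u={}&\Phi_z\,(\xi-Z)+\Phi_y\,\cL v-\Phi_{zz}(\partial Z)^2
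-2(\Phi_{xz}+\Phi_{zy}\,\partial v)\,\partial Z\\
&-\Phi_{xx}-2\Phi_{xy}\,\partial v-\Phi_{yy}(\partial v)^2 .
\end{split}
\end{equation}
Hence, for any constant $C$, the equation
\begin{equation}\label{eq-u}
\cL u=F(x,u)\,\xi-C\,(F\,\partial_2F)(x,u)
\end{equation}
is equivalent to
\begin{equation}\label{eq-v}
\cL v=\cN(v):=h_1\big((\partial Z)^2-C\big)+h_2\,\partial Z+h_3 .
\end{equation}
Here
\[
h_1=g_1,\qquad h_2=g_2+g_3\,\partial v,\qquad
h_3=g_4+g_5\,\partial v+g_6\,Z\,(\partial v)^2,
\]
and the following functions are evaluated at $(x,Z,v)$:
\[
(g_1,\dots,g_6)=\frac1{\Phi_y}\Big(\Phi_{zz},\ 2\Phi_{xz},\ 2\Phi_{zy},\
\Phi_{xx}+z\Phi_z,\ 2\Phi_{xy},\ \frac{\Phi_{yy}}z\Big).
\]
Each $g_i$ vanishes for $x\notin\K$ and is smooth on $\R^3$. For $g_6$, smoothness holds
because $\Phi_{yy}(x,0,y)=0$. The factor $Z$ in front of $(\partial v)^2$ will
compensate for the singularity of $\partial v$ at $t=0$.

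\begin{definition}
A \emph{driver} is a pair $\bZ=(Z,C)$, where $C\in\R$ and $Z:[0,1]\times\R\to\R$ is such
that $Z_0=0$, the functions $Z$, $\partial Z$, $\partial^2Z$ are continuous, and
$\partial Z$ has polynomial growth in $x$, uniformly in $t$. For two drivers, we set
\[
\|\bZ;\bar\bZ\|_T=[Z-\bar Z]_{\beta;[0,T]\times\K}
+N_{1+\beta}(\partial Z-\partial\bar Z)
+N_{2\beta}\big((\partial Z)^2-C-(\partial\bar Z)^2+\bar C\big),
\]
and $\|\bZ\|_T=\|\bZ;(0,0)\|_T$.
\end{definition}

Thus all products below are products of continuous functions. What matters is that the
estimates depend on the driver only through $\|\bZ\|_T$. We solve \eqref{eq-v} in the
Banach space $V_T$ of functions on $(0,T]\times\R$, differentiable in $x$, with finite
norm
\[
\|v\|_V=|v|_{1,0}+|\partial v|_{2\beta-1,-1} .
\]

\subsection{Composition and multiplication}

\begin{lemma}[Composition]\label{lem:comp}
Let $g$ be smooth on $\R^3$ and vanish for $x\notin\K$, and let $\gamma\in(0,1]$. The map
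$(Z,v)\mapsto g(x,Z,v)$ is bounded and Lipschitz on bounded sets, when all functions are
measured in $|\cdot|_{\gamma,0}$.
\end{lemma}

\begin{proof}
The function $g$ is bounded and Lipschitz on $\R\times[-R,R]^2$ for every $R$, which gives
the first claim. For the second, put $p=(Z,v)$, $\bar p=(\bar Z,\bar v)$ and write
\[
g(x,p)-g(x,\bar p)=(p-\bar p)\cdot\int_0^1\nabla_pg\big(x,\bar p+r(p-\bar p)\big)\,dr .
\]
Then apply \eqref{algebra}, and the first claim to $\nabla_pg$.
\end{proof}

In such compositions only the values of $Z$ on $\K$ matter. We may therefore replace
$Z(t,x)$ there by its value at the point of $\K$ nearest to $x$. With this convention,
and because $Z_0=0$,
\begin{equation}\label{Zsmall}
|Z|_{\gamma,0}\le|Z|_{\gamma,\gamma}\le2[Z]_{\gamma;[0,T]\times\K}.
\end{equation}

\begin{lemma}[Multiplication]\label{lem:mult}
Let $\gamma\in(0,1]$ and $\theta\in(0,2]$ satisfy $\gamma+\theta>2$. Let $f$ be continuous
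with polynomial growth, and let $h$ vanish for $x\notin\K$. Then, for
$0<t/2\le s<t\le T$,
\[
\|I_{s,t}(hf)\|\lesssim|h|_{\gamma,\kappa}\,N_\theta(f)\,t^{\kappa/2}(t-s)^{\theta/2}.
\]
\end{lemma}

\begin{proof}
Put $L=[h]_{\gamma;Q_t}$. If $|\phi(y)|\le\jp y^m$, $r\in[s,t]$ and $\delta\le1$, then
\begin{equation}\label{comm}
|h_rP_\delta\phi-P_\delta(h_r\phi)|(x)
\le\int G_\delta(x-y)\,|h_r(x)-h_r(y)|\,\jp y^m\,dy\lesssim_m L\,\delta^{\gamma/2}.
\end{equation}
Indeed, the integrand vanishes unless $x$ or $y$ lies in $\K$, and in that case
$\jp y\lesssim\jp{x-y}$.

For $[a,b]\subset[s,t]$, set $A_{a,b}=h_a\,I_{a,b}f$. With $c=(a+b)/2$,
\[
A_{a,b}-P_{b-c}A_{a,c}-A_{c,b}
=(h_a-h_c)\,I_{c,b}f+\big(h_aP_{b-c}I_{a,c}f-P_{b-c}(h_aI_{a,c}f)\big).
\]
By \eqref{comm} with $m=1$, the supremum norm of this expression is
$\lesssim LN_\theta(f)(b-a)^{(\gamma+\theta)/2}$. Cut $[s,t]$ into $2^j$ equal intervals
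$[a,b]$, and let $S_j=\sum P_{t-b}A_{a,b}$. Since $P$ contracts the supremum norm,
\[
\|S_{j+1}-S_j\|\lesssim LN_\theta(f)\,2^j\big(2^{-j}(t-s)\big)^{(\gamma+\theta)/2},
\]
and this is summable in $j$. Moreover, \eqref{comm} shows that
\[
A_{a,b}-I_{a,b}(hf)=\int_a^b\Big((h_a-h_r)P_{b-r}f_r+h_rP_{b-r}f_r-P_{b-r}(h_rf_r)\Big)dr
\]
is uniformly $O((b-a)^{1+\gamma/2})$, with a constant that depends on $h$ and $f$. Hence
$S_j\to I_{s,t}(hf)$. As $S_0=h_sI_{s,t}f$, we obtain
\[
\|I_{s,t}(hf)\|\lesssim N_\theta(f)(t-s)^{\theta/2}
\Big(\sup_{Q_t}|h|+(t-s)^{\gamma/2}L\Big).\qedhere
\]
\end{proof}

\subsection{Integration and initial condition}

\begin{lemma}\label{lem:int}
Let $w:(0,T]\times\R\to\R$ be measurable and satisfy, for $0<t/2\le s<t\le T$,
\[
\|w_t\|\le\Lambda,\qquad\|w_t-P_{t-s}w_s\|\le\Lambda\Big(\frac{t-s}t\Big)^\beta .
\]
Then $\|w\|_V\lesssim\Lambda$. In particular, $\|P_\cdot\Psi\|_V\le\Lambda_0\|\Psi\|$ for
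some constant $\Lambda_0$.
\end{lemma}

\begin{proof}
Take $\Lambda=1$, fix $t$ and put $\delta_j=2^{-j-1}t$. Since
$P_{\delta_j}w_{t-\delta_j}\to w_t$, telescoping gives
\[
w_t=\sum_{j\ge0}P_{\delta_j}\phi_j,\qquad
\phi_0=w_{t/2},\qquad\phi_j=w_{t-\delta_j}-P_{\delta_j}w_{t-2\delta_j}\quad(j\ge1),
\]
with $\|\phi_j\|\lesssim(\delta_j/t)^\beta$. We have
$\|\partial^mP_\delta\phi\|\lesssim\delta^{-m/2}\|\phi\|$ for $m=1,2$, and
$\frac12<\beta<1$. Therefore $\|\partial w_t\|\lesssim t^{-1/2}$ and
\begin{equation}\label{space}
|\partial w_t(x)-\partial w_t(y)|\lesssim\sum_{j\ge0}
\min\big(\delta_j^{-1/2},|x-y|\delta_j^{-1}\big)(\delta_j/t)^\beta
\lesssim t^{-\beta}|x-y|^{2\beta-1}.
\end{equation}

Now let $t/2\le s<t$. Taylor's formula, \eqref{space} and the symmetry of $G$ give
$\|P_{t-s}w_s-w_s\|\lesssim t^{-\beta}(t-s)^\beta$. So $\phi=w_t-w_s$ satisfies
\[
\|\phi\|\lesssim t^{-\beta}(t-s)^\beta\le t^{-1/2}(t-s)^{1/2}.
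\]
Compare $\partial\phi$ with the difference quotient of $\phi$ of step
$\ell=(t-s)^{1/2}$. By \eqref{space},
\[
\|\partial\phi\|\lesssim\ell^{-1}\|\phi\|+t^{-\beta}\ell^{2\beta-1}
\lesssim t^{-\beta}\ell^{2\beta-1}.
\]
Together these bounds say that $\|w\|_V\lesssim1$.
\end{proof}

\subsection{Solving the transformed equation}

For a driver $\bZ$ and $\Psi\in L^\infty(\R)$, set
\[
\cM(v)_t=P_t\Psi+I_{0,t}\,\cN(v).
\]

\begin{proposition}\label{prop:sol}
For each $R\ge1$ there is $T_R\in(0,1]$ such that the following holds whenever
$T\le T_R$, $\|\bZ\|_T\le R$ and $\|\Psi\|\le R$.

\smallskip\noindent
$(a)$ The iterates $\cM^j(0)$ converge in $V_T$ to a fixed point $v=v(\bZ,\Psi)$, and
$\|v\|_V\lesssim_R1$. If $(\bar\bZ,\bar\Psi)$ satisfies the same bounds, then
\begin{equation}\label{lip}
\|v(\bZ,\Psi)-v(\bar\bZ,\bar\Psi)\|_V\lesssim_R\|\Psi-\bar\Psi\|+\|\bZ;\bar\bZ\|_T .
\end{equation}

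\noindent
$(b)$ The function $v$ is a classical solution of \eqref{eq-v} on $(0,T]\times\R$. The
function $u=\Phi(x,Z,v)$ satisfies $\|u_t-P_t\Psi\|\lesssim_Rt^{\beta/2}$, and
$\partial u$, $\partial^2u$ are bounded on $[\ep,T]\times\R$ for each $\ep>0$.

\smallskip\noindent
$(c)$ If $Z$ is $C^1$ in time and $\xi=(\cL+1)Z$, then $u$ is the bounded mild solution
of \eqref{eq-u} with initial condition $\Psi$.
\end{proposition}

\begin{proof}
$(a)$ Let $\|v\|_V\le\Lambda_0R+1$. By Lemma \ref{lem:comp}, \eqref{algebra} and
\eqref{Zsmall},
\begin{equation}\label{hbounds}
|h_1|_{\beta,0}+|h_2|_{2\beta-1,-1}+|h_3|_{2\beta-1,\beta-2}\lesssim_R1 .
\end{equation}
Write $\cN(v)=\sum_ih_if_i$ and apply Lemma \ref{lem:mult} with the following
parameters:
\[
\begin{array}{c|c|c|c|c}
i&f_i&\gamma&\kappa&\theta\\\hline
1&(\partial Z)^2-C&\beta&0&2\beta\\
2&\partial Z&2\beta-1&-1&1+\beta\\
3&1&2\beta-1&\beta-2&2
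\end{array}
\]
In each row we have $N_\theta(f_i)\le R$, $\gamma+\theta\ge3\beta>2$, $\theta\ge2\beta$
and $\kappa+\theta\ge\beta$. Hence
\begin{equation}\label{key}
\|I_{s,t}\,\cN(v)\|\lesssim_Rt^{\beta/2}\Big(\frac{t-s}t\Big)^\beta
\qquad(0<t/2\le s<t\le T).
\end{equation}
The integral $w_t=I_{0,t}\,\cN(v)$ converges absolutely, since
$\|\cN(v)_r\|=O(r^{\beta/2-1})$ for a fixed driver. Summing \eqref{key} over the
intervals $[2^{-j-1}t,2^{-j}t]$ gives $\|w_t\|\lesssim_Rt^{\beta/2}$. Also
$w_t-P_{t-s}w_s=I_{s,t}\,\cN(v)$. Lemma \ref{lem:int} therefore yields
\[
\|\cM(v)\|_V\le\Lambda_0R+\Lambda_RT^{\beta/2}
\]
for some constant $\Lambda_R$.

Take a second triple $(\bar v,\bar\bZ,\bar\Psi)$ obeying the same bounds. Again by Lemma
\ref{lem:comp}, \eqref{algebra} and \eqref{Zsmall}, the norms in \eqref{hbounds} of
$h_i-\bar h_i$ are $\lesssim_R\|v-\bar v\|_V+\|\bZ;\bar\bZ\|_T$. We apply the same
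argument to $(h_i-\bar h_i)f_i+\bar h_i(f_i-\bar f_i)$. After increasing $\Lambda_R$, we
get
\[
\|\cM(v)-\bar\cM(\bar v)\|_V\le\Lambda_0\|\Psi-\bar\Psi\|
+\Lambda_RT^{\beta/2}\big(\|v-\bar v\|_V+\|\bZ;\bar\bZ\|_T\big).
\]
Choose $T_R$ with $\Lambda_RT_R^{\beta/2}\le\frac12$. Then $\cM$ is a contraction of the
ball of radius $\Lambda_0R+1$, and \eqref{lip} follows.

\smallskip
$(b)$ On $[\ep/2,T]\times\R$, the function $\cN(v)$ is bounded, continuous and uniformly
H\"older in $x$. This follows from \eqref{hbounds}, the continuity of $\partial^2Z$, and
the vanishing of the $h_i$ outside $\K$. Fact (A) then gives the regularity of $v$, and
hence that of $u$. The bound on $u_t-P_t\Psi$ follows from
$\|w_t\|\lesssim_Rt^{\beta/2}$ and $|\Phi(x,z,y)-y|\lesssim|z|\one_\K(x)$.

\smallskip
$(c)$ By \eqref{chain}, $u$ solves \eqref{eq-u} classically for $t>0$. Write Duhamel's
formula on $[\ep,t]$ and let $\ep\to0$, using $(b)$.
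\end{proof}

\section{Construction of the drivers}\label{sec:driver}

From now on, we assume $2H_1+H_2>\frac53$ and set
\[
\beta_0=2H_1+H_2-1,\qquad\beta_*=\min(1,\beta_0),\qquad
\boxed{\beta\in(\tfrac23,\beta_*)}\ .
\]
The seminorms $N_\theta$ in this section are taken with $T=1$.

\subsection{Preliminaries and main statements}

For $k=(\tau,\eta)$, put
\[
a=1+\eta^2,\qquad\rho=|a+i\tau|\ge\max(1,|\tau|,\eta^2).
\]
Let $M(dk)=-c_{H_1,H_2}\,\tau\eta\,|\tau|^{-H_1-1/2}|\eta|^{-H_2-1/2}\,\widehat W(dk)$.
Then $\xi^n(t,x)=\int_{D_n}e^{i(\tau t+\eta x)}M(dk)$, and for some $c_\mu>0$,
\[
\E\Big|\int\phi\,dM\Big|^2=\int|\phi|^2\mu\,dk,\qquad
\mu(k)=c_\mu|\tau|^{1-2H_1}|\eta|^{1-2H_2}.
\]
Besides $D_n$, we use the strips $\tilde D_n=\R\times[-2^n,2^n]$, which will serve in
Section \ref{sec:ito}. If $D$ is one of these sets, or is empty, we define
$\bZ^D=(Z^D,C^D)$ by
\begin{equation}\label{defZ}
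Z^D(t,x)=\int_De^{i\eta x}\,\frac{e^{i\tau t}-e^{-at}}{a+i\tau}\,M(dk),\qquad
C^D=\int_D\frac a{\rho^2}\,\mu\,dk .
\end{equation}
We write $\bZ^n=(Z^n,C^n)$ when $D=D_n$, and $\tilde\bZ^n=(\tilde Z^n,\tilde C^n)$ when
$D=\tilde D_n$. The constants $C^n>0$ are those of Theorem \ref{main}. The field $Z^n$ is
smooth and satisfies $(\cL+1)Z^n=\xi^n$ and $Z^n_0=0$.

The first lemma, in the spirit of the Garsia--Rodemich--Rumsey inequality, reduces bounds
on $N_\theta$ to moment bounds.

\begin{lemma}\label{lem:grr}
Let $q\ge2$, and let $f$ be continuous with polynomial growth. For $J=[r,r']$, write
$I_J=I_{r,r'}$. Then
\[
N_\theta(f)^q\lesssim\sum_J|J|^{-(q\theta+1)/2}\int_\R\jp x^{-q}|I_Jf(x)|^q\,dx,
\]
where the sum runs over the dyadic subintervals of $[0,1]$.
\end{lemma}

\begin{proof}
Call the right-hand side $S^q$. H\"older's inequality and $\jp y\le\jp x\jp{x-y}$ give
\[
|P_\delta\phi(x)|\lesssim\jp x\,\delta^{-1/(2q)}\,\|\phi/\jp\cdot\|_{L^q}\qquad(\delta\le1).
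\]
Fix $s<t$. Call a dyadic interval $J=[r,r']\subset[s,t]$ good if $t-r'\ge|J|$. For such an
interval, $|P_{t-r'}I_Jf(x)|\lesssim\jp x\,S\,|J|^{\theta/2}$.

The maximal good intervals cover $(s,t)$ and have disjoint interiors. At most three of
them have a given length $\ell$. Indeed, the parent of such an interval is not good, which
forces $s\le r<s+\ell$ or $t-3\ell<r'\le t-\ell$. Summing over the maximal good intervals
gives $|I_{s,t}f(x)|\lesssim\jp x\,S\,(t-s)^{\theta/2}$.
\end{proof}

\begin{proposition}\label{prop:mom}
Let $\max(\frac23,3H_1-2)<\lambda<\beta_*$ and $0<\ep<\beta_0-\lambda$. Let $(D,D')$ be
$(D_n,D_{n+1})$ or $(D_n,\tilde D_n)$, or else $(\emptyset,D_0)$ with $n=0$. Denote by
$\Delta$ the value of a quantity for $D'$ minus its value for $D$. Then, uniformly in $n$,
$0\le s\le t\le1$ and $x,y\in\R$,
\begin{align}
\|\Delta Z(t,x)-\Delta Z(s,y)\|_{L^2(\Omega)}
&\lesssim2^{-n\ep}\big(|t-s|^{1/2}+|x-y|\big)^\lambda,\label{m1}\\
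\|I_{s,t}\Delta(\partial Z)(x)\|_{L^2(\Omega)}
&\lesssim2^{-n\ep}(t-s)^{(1+\lambda)/2},\label{m2}\\
\big\|I_{s,t}\Delta\big((\partial Z)^2-C\big)(x)\big\|_{L^2(\Omega)}
&\lesssim2^{-n\ep}(t-s)^\lambda.\label{m3}
\end{align}
\end{proposition}

The range of $\lambda$ is not empty, because $3H_1-2<1$ and
$\beta_0-(3H_1-2)=1-H_1+H_2>0$. The proof is given in Section \ref{sec:mom}.

Since $\eta$ is bounded on $D$, the proof of \eqref{m1} also applies to each
$\partial^jZ^D$, with a constant depending on $D$ and $j$. By (C), these derivatives are
continuous. The suprema of $|\partial Z^D|$ on $[0,1]\times[m,m+1]$, $m\in\mathbb Z$, have
a common law with finite second moment, so they are almost surely $O(\jp m)$. Thus each
$\bZ^D$ is almost surely a driver.

\begin{corollary}\label{cor:conv}
Almost surely,
\[
\|\bZ^0\|_1+\sum_{n\ge0}\big(\|\bZ^{n+1};\bZ^n\|_1+\|\tilde\bZ^n;\bZ^n\|_1\big)<\infty,
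\]
and $Z^n$ converges in $\cC^\gamma_\s([0,1]\times\K)$ for every $\gamma<\beta_*$.
\end{corollary}

\begin{proof}
Take $\lambda>\beta$. Let $(f,\theta,\theta')$ be either
$(\Delta(\partial Z),1+\beta,1+\lambda)$ or $(\Delta((\partial Z)^2-C),2\beta,2\lambda)$.
Choose $q\ge2$ with $q(\theta'-\theta)>3$. Lemma \ref{lem:grr}, fact (B) and
\eqref{m2}--\eqref{m3} give
\[
\E N_\theta(f)^q\lesssim2^{-n\ep q}\sum_{j\ge0}2^j\,2^{-j(q(\theta'-\theta)-1)/2}
\lesssim2^{-n\ep q}.
\]
By \eqref{m1} and (C), $\E[\Delta Z]_{\gamma;[0,1]\times\K}\lesssim2^{-n\ep}$ for
$\gamma<\lambda$. These bounds are summable in $n$, and $\lambda$ can be taken arbitrarily
close to $\beta_*$.
\end{proof}

\subsection{Convergence in Theorem \ref{main}, point $(ii)$}\label{sec:conv}

The next statement contains the required convergence, as the case $c_n=C^n$.

\begin{proposition}\label{prop:conv}
Assume that $c_n-C^n$ converges. Almost surely, there is $T>0$ such that $Y^n$ converges
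in $L^\infty([0,T]\times\R)$, and in $\cC^\gamma_\s([s,T]\times\R)$ for all $s\in(0,T)$ and
$\gamma\in(0,\beta_*)$.
\end{proposition}

\begin{proof}
A constant $c$ satisfies $N_{2\beta}(c)\le|c|$. By Corollary \ref{cor:conv}, the drivers
$(Z^n,c_n)$ therefore form a bounded Cauchy sequence for $\|\cdot\,;\cdot\|_1$, almost
surely. Let $R^*$ be the least positive integer that bounds all the numbers
\[
\|\Psi^n\|,\qquad\|(Z^n,c_n)\|_1,\qquad\|\tilde\bZ^n\|_1\qquad(n\ge0),
\]
and set $T=T_{R^*}$. By Proposition \ref{prop:sol}, the sequence
$v^n=v((Z^n,c_n),\Psi^n)$ converges in $V_T$, and $Y^n=\Phi(x,Z^n,v^n)$ on
$(0,T]\times\R$.

Now apply Lemma \ref{lem:comp} to $g=\Phi-y$, together with \eqref{Zsmall} and the last
claim of Corollary \ref{cor:conv}. It follows that $Y^n$ converges for
$|\cdot|_{\gamma,0}$, for every $\gamma<\beta_*$. This norm controls the supremum norm on
$(0,T]\times\R$ and the norm of $\cC^\gamma_\s([s,T]\times\R)$. At $t=0$, we have
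$\Psi^n\to\Psi$.
\end{proof}

When $c_n=C^n$, we also have $\|\tilde\bZ^n;\bZ^n\|_1\to0$. So \eqref{lip} shows that,
almost surely,
\begin{equation}\label{samelimit}
\tilde Y^n:=\Phi\big(x,\tilde Z^n,v(\tilde\bZ^n,\Psi)\big)\longrightarrow Y
\quad\text{uniformly on }(0,T]\times\R .
\end{equation}

\subsection{Proof of \eqref{m1}--\eqref{m3}}\label{sec:mom}

Set $\nu=\rho^{\ep-2}\mu$ and $p=(2\lambda+1)/3\in(\frac12,1)$. We need only two properties
of the spectral density:
\begin{equation}\label{spec}
\int\rho^\lambda\,\nu\,dk<\infty,\qquad\eta^2\,\nu(k)\lesssim|\tau\eta|^{-p}.
\end{equation}
The first holds because $\int_{\rho\le r}\mu\,dk\lesssim r^{2-\beta_0}$ and
$\lambda+\ep<\beta_0$. For the second, $\lambda>3H_1-2$ means that $p+1-2H_1>0$, so
\[
|\tau\eta|^p\,\eta^2\nu=c_\mu|\tau|^{p+1-2H_1}|\eta|^{p+3-2H_2}\rho^{\ep-2}
\lesssim\rho^{\lambda+\ep-\beta_0}\le1 .
\]
Since $\eta^2e^{-r\eta^2}\lesssim r^{\lambda-1}\rho^\lambda$, the first property implies
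\begin{equation}\label{heat}
m(r):=\int\eta^2e^{-r\eta^2}\nu\,dk\lesssim r^{\lambda-1}\qquad(r>0).
\end{equation}
Finally, $\rho\ge4^n$ on $D'\setminus D$, and $\rho\ge1$ everywhere. Hence
\begin{equation}\label{gain}
\one_{D'\setminus D}(k)\le4^{-n\ep}\rho(k)^\ep,\qquad
\one_{(D'\times D')\setminus(D\times D)}(k,k')\le4^{-n\ep}\rho(k)^\ep\rho(k')^\ep .
\end{equation}

\smallskip\noindent
\emph{The linear terms.} The function $e^{i\eta x}(e^{i\tau t}-e^{-at})$ is bounded by $2$.
Its increment between $(s,y)$ and $(t,x)$ is
\[
\lesssim\min(1,\rho|t-s|)+\min(1,\rho^{1/2}|x-y|)
\lesssim\rho^{\lambda/2}\big(|t-s|^{1/2}+|x-y|\big)^\lambda .
\]
With \eqref{spec} and \eqref{gain}, this proves \eqref{m1}. Next, $P_{t-r}$ multiplies
$e^{i\eta x}$ by $e^{-(t-r)\eta^2}$, so
\[
\|P_{t-r}\Delta(\partial Z)_r(x)\|^2_{L^2(\Omega)}\lesssim4^{-n\ep}m(t-r).
\]
Using \eqref{heat} and integrating the square root over $r\in[s,t]$ gives \eqref{m2}.

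\smallskip\noindent
\emph{The mean of the square.} By \eqref{defZ},
\[
\E(\partial Z^D)^2(r,x)-C^D
=\int_D\Big(\eta^2\big(|e^{i\tau r}-e^{-ar}|^2-1\big)-1\Big)\frac\mu{\rho^2}\,dk .
\]
The outer bracket is at most $3\eta^2e^{-r\eta^2}+1$ in absolute value. So the difference
$\Delta$ of these means is $\lesssim4^{-n\ep}r^{\lambda-1}$. Its integral over $[s,t]$ is
$\lesssim4^{-n\ep}\delta^\lambda$, where $\delta=t-s$.

\smallskip\noindent
\emph{The variance of the square.} The centered part of $(\partial Z^D)^2$ is a double
Wiener integral over $D\times D$. By its $L^2$ bound and \eqref{gain}, the variance of the
random variable in \eqref{m3} is at most $2\cdot4^{-n\ep}\|E\|_*^2$. Here $\|\cdot\|_*$ is
the $L^2$ norm for the measure $\eta^2\nu(k)\,\eta'^2\nu(k')\,dk\,dk'$, and, with
$a'=1+\eta'^2$,
\[
E(k,k')=\int_s^te^{-(t-r)(\eta+\eta')^2}
\big(e^{i\tau r}-e^{-ar}\big)\big(e^{i\tau'r}-e^{-a'r}\big)\,dr .
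\]
Write $E=E_0+E_1$, where $E_0$ is the contribution of $e^{i(\tau+\tau')r}$. Direct
integration gives
\[
|E_0|\lesssim\frac\delta{1+\delta|\tau+\tau'|+\delta(\eta+\eta')^2}.
\]
For $\frac12<p<1$, the convolution $|\cdot|^{-p}*|\cdot|^{-p}$ on $\R$ is a finite multiple
of $|\cdot|^{1-2p}$. The second bound in \eqref{spec} and scaling therefore give
\[
\|E_0\|_*^2\lesssim\int_{\R^2}
\frac{\delta^2\,|\tau\eta|^{1-2p}}{(1+\delta|\tau|+\delta\eta^2)^2}\,d\tau\,d\eta
\lesssim\delta^{3p-1}=\delta^{2\lambda}.
\]
The integral is finite because $1-2p>-1$ and $3(1-p)<2$.

For $E_1$, put $r_*=\min(r,t-r)$. The integrand of $E_1$ is bounded by
\[
2e^{-(t-r)(\eta+\eta')^2}\big(e^{-r\eta^2}+e^{-r\eta'^2}\big)
\le4e^{-r_*(\eta^2+\eta'^2)/3},
\]
since $\eta^2+\eta'^2\le3((\eta+\eta')^2+\eta^2)$, and likewise with $\eta$ and $\eta'$
exchanged. Minkowski's inequality and \eqref{heat} yield
\[
\|E_1\|_*\le4\int_s^tm(2r_*/3)\,dr
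\lesssim\int_s^t\big(r^{\lambda-1}+(t-r)^{\lambda-1}\big)\,dr\lesssim\delta^\lambda .
\]
This completes the proof of \eqref{m3}.\qed

\subsection{Estimation of the renormalization constant}

Let $A=D_0\setminus([-\frac14,\frac14]\times[-\frac12,\frac12])$. The change of variables
$(\tau,\eta)\mapsto(4^n\tau,2^n\eta)$ gives, for $n\ge1$,
\[
C^n-C^{n-1}=4^{n(1-\beta_0)}\int_A
\frac{4^{-n}+\eta^2}{(4^{-n}+\eta^2)^2+\tau^2}\,\mu\,dk .
\]
On $A$, the fraction is at most $4$ and $\mu$ is integrable. By dominated convergence,
\begin{equation}\label{incr}
C^n-C^{n-1}\sim\ell\,4^{n(1-\beta_0)},\qquad
\ell=\int_A\frac{\eta^2}{\eta^4+\tau^2}\,\mu\,dk\in(0,\infty).
\end{equation}
Summation proves \eqref{asymp}, with $c=\ell/(1-4^{\beta_0-1})$ if $\beta_0<1$, and
$c=\ell$ if $\beta_0=1$.

\begin{remark}
The counterterm chosen in \cite{deya} is $\E[\xi^n\,(K*\xi^n)]=\int_{D_n}\widehat K\mu\,dk$,
where $K$ is the heat kernel times a smooth cut-off equal to $1$ near the origin. Since
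$\cL K$ is the Dirac mass plus a test function, $\widehat K=(a+i\tau)^{-1}+O(\rho^{-2})$.
By symmetry in $\tau$ and \eqref{spec}, that counterterm differs from $C^n$ by a convergent
sequence. So Proposition \ref{prop:conv} applies to it as well.
\end{remark}

\section{Identification of the limit}\label{sec:ito}

Let $H_1=\frac12$, $H_2\in(\frac23,1)$ and $c_n=C^n$. Let $(\cF_t)$ be the usual
augmentation of the filtration generated by $X(r,\cdot)$, $0\le r\le t$. The noise is white
in time, and its It\^o integral \cite{walsh,dalang} satisfies, for predictable $\varphi$,
\[
\E\Big|\int_0^t\jp{\varphi_r,dX_r}\Big|^2=\E\int_0^t\|\varphi_r\|_\cH^2\,dr,\qquad
\|\phi\|^2_\cH=2\pi c_\mu\int|\widehat\phi(\eta)|^2|\eta|^{1-2H_2}\,d\eta .
\]
Here $\widehat\phi(\eta)=\int e^{i\eta y}\phi(y)\,dy$. Let $\Pi_n$ be the Fourier projection
onto $\{|\eta|\le2^n\}$, that is, the convolution with $p_n(y)=\sin(2^ny)/(\pi y)$. The weight
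$|\eta|^{1-2H_2}$ is locally integrable and decreases in $|\eta|$. Hence, for $\phi$
supported in $\K$,
\begin{equation}\label{Hbound}
\|\Pi_n\phi\|_\cH^2\le\|\phi\|^2_\cH\lesssim\|\phi\|^2_{L^2},\qquad
\|\phi-\Pi_n\phi\|^2_\cH\lesssim2^{-n(2H_2-1)}\|\phi\|^2_{L^2}.
\end{equation}
The It\^o solution of \eqref{spde} is the predictable field $U$, bounded in $L^2(\Omega)$ on
$[0,1]\times\R$, such that
\[
U(t,x)=P_t\Psi(x)+\int_0^t\big\langle G_{t-r}(x-\cdot)F(\cdot,U_r),dX_r\big\rangle .
\]
By \eqref{Hbound}, the usual white-noise argument \cite[Chapter 3]{walsh} shows that $U$
exists, is unique and is continuous for $t>0$. In view of \eqref{samelimit}, it suffices to
compare $U$ with $\tilde Y^n$.

\smallskip\noindent
\emph{Step 1: the constant $\tilde C^n$ is the It\^o correction.} For each $x$, the process
$B_t(x)=\int_0^t\jp{p_n(x-\cdot),dX_r}$ is an $(\cF_t)$-Brownian motion. Its variance at
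time $1$ is
\[
2\pi c_\mu\int_{|\eta|\le2^n}|\eta|^{1-2H_2}\,d\eta=2\tilde C^n,
\]
because $\int_\R a(a^2+\tau^2)^{-1}d\tau=\pi$. Since
$(e^{i\tau t}-e^{-at})/(a+i\tau)=\int_0^te^{-a(t-r)}e^{i\tau r}dr$, formula \eqref{defZ}
reads
\[
\tilde Z^n(t,x)=\int_0^te^{-(t-r)}\big\langle(P_{t-r}p_n)(x-\cdot),dX_r\big\rangle .
\]
So $\tilde Z^n$ is adapted and, for each $x$,
\begin{equation}\label{OU}
d\tilde Z^n=(\partial^2\tilde Z^n-\tilde Z^n)\,dt+dB,\qquad d\jp{B}_t=2\tilde C^n\,dt .
\end{equation}

\smallskip\noindent
\emph{Step 2: localization.} Fix $n$ and a positive integer $R\ge\|\Psi\|$. The process
$t\mapsto\|\tilde\bZ^n\|_t$ is adapted, non-decreasing and left-continuous. Therefore
\[
\sigma=\sup\{t\in(0,T_R]:\|\tilde\bZ^n\|_t\le R\}\qquad(\sup\emptyset=0)
\]
is a stopping time, and $\|\tilde\bZ^n\|_\sigma\le R$ when $\sigma>0$. Let $v$ and
$u=\Phi(x,\tilde Z^n,v)$ be given on $(0,\sigma]\times\R$ by Proposition \ref{prop:sol}. The
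value of each iterate $\cM^j(0)$ at time $t$ depends only on the driver up to time $t$. Hence
$\one_{\{t\le\sigma\}}v(t,x)$ is adapted. It is also left-continuous for $t>0$, and so
predictable.

\smallskip\noindent
\emph{Step 3: It\^o's formula.} Fix $x$ and $\ep>0$. On $[\ep,\sigma]$, the path
$t\mapsto v(t,x)$ is $C^1$. By \eqref{OU}, It\^o's formula for $u$ is the chain rule
\eqref{chain}, with $dB$ in place of $\xi\,dt$ and the extra term $\tilde C^n\Phi_{zz}\,dt$.
This term cancels the counterterm in \eqref{eq-u}, so
\[
du=\partial^2u\,dt+F(x,u)\,dB\qquad\text{on }[\ep,\sigma].
\]
To pass to the mild form, let $\ep<t'<t$. Apply the product rule to $G_{t-r}(x-y)u(r,y)$ for
$r\in[\ep,t'\wedge\sigma]$, and integrate in $y$. The drift terms cancel after two
integrations by parts, which Proposition \ref{prop:sol}$(b)$ justifies. The stochastic Fubini
theorem applies since $F$ is bounded and supported in $\K\times\R$. Now let $t'\uparrow t$ and
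$\ep\downarrow0$, using $\|u_\ep-P_\ep\Psi\|\to0$. We find that, almost surely on
$\{t\le\sigma\}$,
\[
u(t,x)=P_t\Psi(x)+\int_0^t\jp{\Pi_n\varphi_r,dX_r},\qquad
\varphi_r=\one_{\{r\le\sigma\}}G_{t-r}(x-\cdot)F(\cdot,u_r).
\]

\smallskip\noindent
\emph{Step 4: comparison.} Define $\psi_r$ like $\varphi_r$, with $U$ in place of $u$. On
$\{t\le\sigma\}$,
\[
(u-U)(t,x)=\int_0^t\big\langle\Pi_n(\varphi_r-\psi_r)-(\psi_r-\Pi_n\psi_r),dX_r\big\rangle .
\]
The function $e(t)=\sup_x\E[\one_{\{t\le\sigma\}}|u-U|^2(t,x)]$ is bounded. Recall that $F$ is
bounded and Lipschitz, and that $\|G_r\|^2_{L^2}\lesssim r^{-1/2}$. The isometry and
\eqref{Hbound} then give
\[
e(t)\lesssim\int_0^t(t-r)^{-1/2}\big(e(r)+2^{-n(2H_2-1)}\big)\,dr .
\]
Iterating this inequality once and applying Gronwall's lemma yields
$e(t)\lesssim2^{-n(2H_2-1)}$.

On the event $\{R^*=R\}$ of Section \ref{sec:conv}, we have $\sigma=T_R=T$ and
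$u=\tilde Y^n$ for every $n$. By \eqref{samelimit} and Fatou's lemma, $Y(t,x)=U(t,x)$ almost
surely on this event, for each $(t,x)\in(0,T_R]\times\R$. Both fields are continuous for $t>0$
and equal $\Psi$ at $t=0$. Taking the union over $R$, we conclude that almost surely $Y=U$ on
$[0,T]\times\R$. This finishes the proof of Theorem \ref{main}, point $(ii)$.\qed

\section{The Young case}\label{sec:young}

Suppose that $2H_1+H_2>2$, so that $\beta_0>1$ and $\beta_*=1$. By \eqref{incr}, the sequence
$C^n$ now converges. Proposition \ref{prop:conv} therefore applies with $c_n=0$, and this is
point $(i)$ of Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{bm} R. Buckdahn and J. Ma, Stochastic viscosity solutions for nonlinear stochastic
partial differential equations, Part I, \emph{Stochastic Process. Appl.} 93 (2001), 181--204.

\bibitem{cfo} M. Caruana, P. Friz and H. Oberhauser, A (rough) pathwise approach to a class of
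non-linear stochastic partial differential equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 28 (2011), 27--46.

\bibitem{dalang} R. C. Dalang, Extending the martingale measure stochastic integral with
applications to spatially homogeneous s.p.d.e.'s, \emph{Electron. J. Probab.} 4 (1999), no. 6.

\bibitem{dpd} G. Da Prato and A. Debussche, Strong solutions to the stochastic quantization
equations, \emph{Ann. Probab.} 31 (2003), 1900--1916.

\bibitem{deya} A. Deya, On a modelled rough heat equation, \emph{Probab. Theory Related Fields}
166 (2016), 1--65; arXiv:1404.5438.

\bibitem{deya2} A. Deya, Construction and Skorohod representation of a fractional $K$-rough
path, arXiv:1607.05489.

\bibitem{deya3} A. Deya, Construction and discrete approximation of the renormalized fractional
parabolic Anderson model, arXiv:2611.18812.

\bibitem{dgt} A. Deya, M. Gubinelli and S. Tindel, Non-linear rough heat equations,
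\emph{Probab. Theory Related Fields} 153 (2012), 97--147.

\bibitem{doss} H. Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires,
\emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 99--125.

\bibitem{duch} P. Duch, Flow equation approach to singular stochastic PDEs, \emph{Probab. Math.
Phys.} 6 (2025).

\bibitem{es} S. Esquivel and F. Schwarzfischer, A priori bounds for the generalized parabolic
Anderson model in the full subcritical regime, arXiv:2608.22911.

\bibitem{friedman} A. Friedman, \emph{Partial Differential Equations of Parabolic Type},
Prentice-Hall, 1964.

\bibitem{gip} M. Gubinelli, P. Imkeller and N. Perkowski, Paracontrolled distributions and
singular PDEs, \emph{Forum Math. Pi} 3 (2015), e6.

\bibitem{glt} M. Gubinelli, A. Lejay and S. Tindel, Young integrals and SPDEs, \emph{Potential
Anal.} 25 (2006), 307--326.

\bibitem{gt} M. Gubinelli and S. Tindel, Rough evolution equations, \emph{Ann. Probab.} 38
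(2010), 1--75.

\bibitem{hairer} M. Hairer, A theory of regularity structures, \emph{Invent. Math.} 198 (2014),
269--504.

\bibitem{hl} M. Hairer and C. Labb\'e, A simple construction of the continuum parabolic Anderson
model on $\R^2$, \emph{Electron. Commun. Probab.} 20 (2015), no. 43.

\bibitem{hp} M. Hairer and \'E. Pardoux, A Wong--Zakai theorem for stochastic PDEs, \emph{J.
Math. Soc. Japan} 67 (2015), 1551--1604.

\bibitem{janson} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{kunita} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations},
Cambridge University Press, 1990.

\bibitem{ow} F. Otto and H. Weber, Quasilinear SPDEs via rough paths, \emph{Arch. Ration. Mech.
Anal.} 232 (2019), 873--950.

\bibitem{szz} H. Shen, R. Zhu and X. Zhu, Global well-posedness for generalized parabolic
Anderson model on the whole plane, arXiv:2606.26681.

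\bibitem{sussmann} H. J. Sussmann, On the gap between deterministic and stochastic ordinary
differential equations, \emph{Ann. Probab.} 6 (1978), 19--41.

\bibitem{walsh} J. B. Walsh, An introduction to stochastic partial differential equations, in
\emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180,
Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
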